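\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=135mm,textheight=205mm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\dq}{/\!\!/}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
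\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{principle}{Principle}
\newtheorem{question}{Question}

\begin{document}

\title[Isotopically trivial automorphisms in general type]{On isotopically trivial automorphisms of projective manifolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite group is the group of $C^\infty$-isotopically trivial automorphisms of a simply connected projective manifold of general type, and that all finite cyclic groups occur in a fixed dimension. The examples come from algebraic families with trivial differentiable monodromy. These families also give injections of moduli spaces of hypersurfaces into Teichm\"uller spaces of manifolds of general type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a compact connected complex manifold $X$, write $\Aut_*(X)$ for the group of automorphisms lying in $\Diff_0(X)$, the identity component of the diffeomorphism group. It is the second term of the chain
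\[
\Aut_0(X)\subset\Aut_*(X)\subset\Aut_\sharp(X)\subset\Aut_\ZZ(X)\subset\Aut_\QQ(X)
\]
studied by Catanese and Liu \cite{CL21}. Here $\Aut_0(X)$ is the identity component of $\Aut(X)$. The last three groups consist of the automorphisms which are homotopic to the identity, which act trivially on $H^*(X,\ZZ)$, and which act trivially on $H^*(X,\QQ)$.

The interest of $\Aut_*(X)$ comes from the Teichm\"uller space $\sT(X)$, the space of complex structures on the underlying differentiable manifold modulo $\Diff_0(X)$. The group $\Aut_*(X)/\Aut_0(X)$ is the holonomy group of Meersseman's Teichm\"uller stack \cite{Me19}. Catanese \cite{Cat13} calls $X$ \emph{rigidified} if $\Aut_*(X)$ is trivial, and uses this condition to compare $\sT(X)$ with the Kuranishi space $\Def(X)$.

If $X$ is of general type, then $\Aut(X)$ is finite, and the low dimensional results point to strong restrictions on $\Aut_*(X)$. For curves $\Aut_\QQ(X)$ is trivial. For surfaces its order is bounded by an absolute constant \cite{Cai04}, and the value $192$ is attained \cite{CF26}. Surfaces of general type with irregularity at least $2$ are rigidified \cite{CLZ13,Liu18}. Jiang, Liu and Zhao \cite{JLZ} bounded $\Aut_\QQ(X)$ for several classes of threefolds, and found singular threefolds for which it is unbounded. Catanese and Liu realized every finite cyclic group as $\Aut_*(X)$ for a rational surface $X$. Their isotopies come from deforming $X$ to a surface with a $\CC^*$-action, which is impossible among manifolds of general type.

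We prove that, in higher dimension, being of general type imposes no restriction on the finite group $\Aut_*(X)$.

\medskip
\noindent{\bf Main Theorem.} {\em Let $k\geq1$ and let $G$ be a finite subgroup of $\GL(k,\CC)$. There exists a simply connected projective manifold $X$ of general type, of dimension $k+21$, such that
\[
\Aut_*(X)=\Aut_\QQ(X)\cong G.
\]
In particular every finite group occurs, and all finite cyclic groups occur in each dimension $\geq22$.}
\medskip

For these manifolds the map $\Def(X)\to\sT(X)$ identifies free $G$-orbits arbitrarily close to the origin (Corollary~\ref{cor: kuranishi}). The same construction has a global consequence.

\medskip
\noindent{\bf Theorem \ref{thm: teich}.} {\em Let $e\geq k\geq1$. The moduli space of smooth hypersurfaces of degree $35e$ in $\PP^k$ admits a continuous injection into the Teichm\"uller space of a simply connected projective manifold of general type of dimension $k+21$.}
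\medskip

Note that it is the moduli space itself, with no marking added, which injects.

Both results come from Theorem~\ref{thm: family}, which attaches a manifold $X_s$ of general type to each nonsingular form $s$ of degree $35e$ on a vector space $V$. The construction is equivariant for $\GL(V)$. When $s$ becomes singular so does $X_s$, but the integral vanishing cohomology of the degeneration is zero. By the $h$-cobordism theorem and Cerf's theorem, the whole family then has trivial differentiable monodromy. As $\GL(V)$ is connected, every symmetry of $s$ acts on $X_s$ as a monodromy transformation.

The work lies in obtaining zero vanishing cohomology together with general type and simple connectivity. In Section~\ref{sec: fourfolds} we construct two fourfolds of general type carrying acyclic local systems, one away from the prime $2$ and one away from the prime $3$. Each is placed in a family over $\PP^1$ whose singular fibres kill its fundamental group. In Section~\ref{sec: function} we take the fibre product of two copies of each family, with disjoint sets of singular values. For every prime and every point of $\PP^1$, one of the four factors is then still acyclic.

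Several ingredients have precedents. The fourfolds are variations on the product-quotient threefold of Ein and Lazarsfeld \cite{EL97}; see also \cite{DJL17}. We claim no priority for the existence of manifolds of general type with acyclic local systems. The idea of making vanishing cycles acyclic by twisting them along an elliptic curve occurs in the work of Corr\^ea and Koll\'ar \cite{CK25} and of Schreieder and Yang \cite{SY25}. The use of the $h$-cobordism theorem on degenerations is classical; compare \cite{LR76}.

Our results do not settle the question, stressed in \cite{CL21}, whether all \emph{surfaces} of general type are rigidified. The construction also uses blow-ups, and so it leaves open the following.

\begin{question}
Is $|\Aut_*(X)|$ bounded in terms of $\dim X$ when $K_X$ is ample?
\end{question}

\section{Four general principles}\label{sec: principles}

A smooth proper family $\sX\to B$ over a connected base has a monodromy homomorphism $\pi_1(B,b)\to\pi_0\Diff(X_b)$. If this is trivial we say that the family has \emph{trivial differentiable monodromy}. Parallel transport between two fibres is then well defined up to isotopy.

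\begin{principle}\label{prin: orbit}
Let $\sX\to B$ be a family of compact complex manifolds with trivial differentiable monodromy, equivariant for a holomorphic action of a connected complex Lie group $K$. Then for $g\in K$ the map $g\colon X_b\to X_{gb}$ is isotopic to parallel transport. In particular the stabilizer of $b$ acts on $X_b$ through $\Aut_*(X_b)$.
\end{principle}

\begin{proof}
Join the identity to $g$ by a smooth path $g_t$. The maps $g_t\colon X_b\to X_{g_tb}$ trivialize the family along the path $g_tb$.
\end{proof}

\begin{principle}\label{prin: cerf}
Let $\varpi\colon\sX\to\Delta$ be the restriction to a closed disc of a proper holomorphic function on a complex manifold, with no critical value other than $0$. Let $X$ be a fibre over $\partial\Delta$. Assume that
\begin{enumerate}
\item $X$ is simply connected, of complex dimension at least $3$;
\item $\varpi$ is a submersion at some point of the central fibre $X_0$;
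\item $H_*(X,\ZZ)\to H_*(\sX,\ZZ)$ is an isomorphism.
\end{enumerate}
Then the monodromy along $\partial\Delta$ is $C^\infty$-isotopic to the identity.
\end{principle}

\begin{proof}
By (1), $\pi_1(\sX\setminus X_0)\cong\ZZ$. By (2) a generator bounds a local section of $\varpi$. Since this group surjects onto $\pi_1(\sX)$, the manifold $\sX$ is simply connected. By (3) and Whitehead's theorem, $X\subset\sX$ is a homotopy equivalence.

Divide $\partial\Delta$ into four consecutive arcs $I_0,J_0,I_1,J_1$. Parallel transport identifies the inverse image of each arc with $X\times[0,1]$. After introducing corners, $\sX$ is an $h$-cobordism between the simply connected manifolds $\varpi^{-1}(I_0)$ and $\varpi^{-1}(I_1)$, with a product structure on the lateral boundary $\varpi^{-1}(J_0\cup J_1)$. By the relative $h$-cobordism theorem \cite{Sm62}, this product structure extends to $\sX$.

We obtain a diffeomorphism $\varpi^{-1}(I_0)\to\varpi^{-1}(I_1)$ which is parallel transport along $J_0$ on one boundary component and along $J_1$ on the other. In other words, we have a diffeomorphism of $X\times[0,1]$ which is the identity at one end and the monodromy at the other. Cerf's theorem \cite{Ce70} states that pseudo-isotopic diffeomorphisms of a closed simply connected manifold of real dimension at least $5$ are isotopic. This concludes the proof.
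\end{proof}

We shall check (3) using the complex $\phi_\varpi\FF_\ell$ of vanishing cycles. It is supported on the critical locus, and for a small disc there is an exact sequence
\[
\cdots\to H^i(\sX,\FF_\ell)\to H^i(X,\FF_\ell)\to\mathbb H^i(X_0,\phi_\varpi\FF_\ell)\to\cdots.
\]
So (3) holds if $\phi_\varpi\FF_\ell$ has zero hypercohomology for every prime $\ell$. Recall also that vanishing cycles commute with proper direct images, and that a complex with locally constant cohomology has no vanishing cycles with respect to a submersion \cite[\S4.2]{Di04}.

\begin{defin}
Let $\gamma$ be an automorphism of order $p\in\{2,3\}$ of a projective manifold $Y$. Blow up the components of codimension $\geq2$ of the fixed locus $Y^\gamma$. If such components remain, do this once more. We denote by $Y\dq\gamma$ the quotient of the result by $\gamma$.
\end{defin}

\begin{principle}\label{prin: quotient}
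(I) The variety $Y\dq\gamma$ is smooth. If $Y^\gamma\neq\emptyset$, then $\pi_1(Y)\to\pi_1(Y\dq\gamma)$ is surjective.

(II) Let $\Gamma$ be a finite abelian $p$-group acting on $Y$, one of whose elements induces $\gamma$. Let $Y\to A$ be a $\Gamma$-invariant morphism, and let $\LL$ be a local system on $A$ over a field of characteristic $\neq p$. Call a $\Gamma$-variety $W$ over $A$ \emph{acyclic} if $H^*(W,\LL)^\Gamma=0$. If $Y$ and $Y^\gamma$ are acyclic, then so is $Y\dq\gamma$.
\end{principle}

\begin{proof}
(I) If $\gamma$ acts by a scalar on the normal bundle of a fixed component, then the exceptional divisor over that component is pointwise fixed. This settles $p=2$. For $p=3$ write the normal bundle as $N_1\oplus N_2$, with eigenvalues $\omega,\omega^2$. The fixed locus in the exceptional divisor is $\PP(N_1)\sqcup\PP(N_2)$. The normal bundle of $\PP(N_1)$ is built from $\sO(-1)$ and $N_2\otimes\sO(1)$, on both of which $\gamma$ acts by $\omega$. Similarly $\gamma$ acts by $\omega^2$ on the normal bundle of $\PP(N_2)$. Hence after the second step all fixed components are divisors, and the quotient is smooth.

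Blowing up does not change $\pi_1$, and a loop in the quotient based at the image of a fixed point lifts to a loop. This gives the surjectivity.

(II) Every centre is a component of $Y^\gamma$ or a projective bundle over one. The projective bundle and blow-up formulas are $\Gamma$-equivariant, so the blown up manifold is acyclic. The cohomology of its quotient is the $\gamma$-invariant part, since $p$ is invertible.
\end{proof}

\begin{principle}\label{prin: pi1}
Let $W^0$ be a nonempty Zariski open subset of a simply connected projective manifold $W$. Then any morphism from $W^0$ to a projective variety induces the trivial homomorphism of fundamental groups.
\end{principle}

\begin{proof}
The morphism extends to a projective manifold containing $W^0$ and birational to $W$, and this manifold is simply connected.
\end{proof}

\section{Fourfolds of general type with acyclic local systems}\label{sec: fourfolds}

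Let $E$ be an elliptic curve. For $1\leq i\leq4$ let $C_i\to E$ be a cyclic cover $z_i^{m_i}=\varphi_i$, where $\varphi_i$ is a section of the $m_i$-th power of an ample line bundle and has simple zeros. Then $C_i$ has genus at least $2$. Let $R_i\subset C_i$ be the set of ramification points, at each of which $z_i$ is a local coordinate. The group $\ZZ/m_i$ acts on $C_i$, with $1$ multiplying $z_i$ by $e^{2\pi\sqrt{-1}/m_i}$. It fixes $R_i$ pointwise and acts freely elsewhere.

Put $Y=C_1\times C_2\times C_3\times C_4$ and $A=E^4$. We define a subgroup $\Gamma\subset\prod\ZZ/m_i$ and a smooth model $Z\to A$ of $Y/\Gamma$ in two cases.

\medskip
\noindent{\bf Type $p=3$.} Take $(m_i)=(3,3,3,3)$ and $\Gamma=\langle\gamma,\delta\rangle$. Up to sign its nonzero elements are
\[
\gamma=(0,1,1,1),\quad\delta=(1,0,1,2),\quad\delta-\gamma=(1,2,0,1),\quad\delta+\gamma=(1,1,2,0).
\]
Set $Z=(Y\dq\gamma)\dq\delta$.

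\medskip
\noindent{\bf Type $p=2$.} Take $(m_i)=(2,2,4,4)$ and $\Gamma=\langle\alpha,\beta\rangle$. Up to sign its nonzero elements are
\begin{gather*}
\alpha=(0,1,1,1),\qquad2\alpha=(0,0,2,2),\\
\beta=(1,1,0,2),\qquad\beta+2\alpha=(1,1,2,0),\qquad\beta+\alpha=(1,0,1,3).
\end{gather*}
Set $Z=((Y\dq2\alpha)\dq\alpha)\dq\beta$.

\medskip
In both cases $\Gamma$ acts freely on the open set $Y^0$ of points with at most one ramified coordinate, so there is a morphism $Y^0\to Z$.

\begin{prop}\label{prop: fourfold}
Let $Z$ be of type $p$.
\begin{enumerate}
\item $Z$ is of general type.
\item The homomorphism $\pi_1(Y)=\pi_1(Y^0)\to\pi_1(Z)$ is surjective.
\item Let $\LL_1,\dots,\LL_4$ be nontrivial local systems of rank one on $E$, over an algebraically closed field of characteristic $\neq p$. Put $\LL=\LL_1\boxtimes\cdots\boxtimes\LL_4$. Then $H^*(Z,\LL)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
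(1) The age of an element $(n_i)$, with $0\leq n_i<m_i$, is $\sum n_i/m_i$ at each of its fixed points. For the nonzero elements of $\Gamma$ the ages are $1,\frac43,\frac53,2$ in type $3$ and $1,\frac32,2$ in type $2$. As $\Gamma$ acts freely in codimension one and all ages are $\geq1$, the Reid--Tai criterion \cite{Re87} shows that $Y/\Gamma$ has canonical singularities. Its canonical class pulls back to the ample class $K_Y$.

(2) This follows from Principle~\ref{prin: quotient}(I), since the fixed loci computed below are nonempty.

(3) The group $\Gamma$ acts trivially on $Z$. By Principle~\ref{prin: quotient}(II) it suffices to show that $Y$ and the successive fixed loci are acyclic.

\emph{The product $Y$.} The invariant part of $H^*(C_i,\LL_i)$ is $H^*(E,\LL_i)=0$. By the K\"unneth formula, a character $(\chi_i)\in\prod\ZZ/m_i$ occurs in $H^*(Y,\LL)$ only if all $\chi_i\neq0$. We check that no such character is trivial on $\Gamma$.

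In type $3$, triviality on $\gamma$ forces $\chi_2=\chi_3=\chi_4$. Triviality on $\delta$ then gives $\chi_1=0$. In type $2$ we have $\chi_1=\chi_2=1$. Triviality on $\beta$ forces $\chi_4=2$, and triviality on $\alpha$ reads $2+\chi_3+2\equiv0\pmod4$, so $\chi_3=0$. Hence $Y$ is acyclic.

Call the points of $R_1\times\cdots\times R_4$ \emph{corners}, and call a translate of a factor of $A$ an \emph{axis}. The cohomology of $\LL$ on an axis is zero.

\emph{The fixed loci in type $3$.} We have $Y^\gamma=C_1\times R_2\times R_3\times R_4$. Its quotient by $\Gamma$ is a disjoint union of axes, so it is acyclic.

A fixed point of $\delta$ on $Y\dq\gamma$ lies over a fixed point of $\delta$, $\delta-\gamma$ or $\delta+\gamma$ on $Y$. These form copies of $C_2$, $C_3$ and $C_4$ respectively, which meet $Y^\gamma$ only at corners. Over a neighbourhood of a corner, $Y\dq\gamma$ is covered by three charts, on which $\delta$ acts with the following weights modulo $3$:
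\[
\begin{array}{l@{\qquad}l}
(z_1,\ z_2^3,\ z_3/z_2,\ z_4/z_2)&(1,0,1,2)\\
(z_1,\ z_2/z_3,\ z_3^3,\ z_4/z_3)&(1,2,0,1)\\
(z_1,\ z_2/z_4,\ z_3/z_4,\ z_4^3)&(1,1,2,0).
\end{array}
\]
In each chart the fixed locus is the line with coordinate $z_i^3$. Thus the fixed locus of $\delta$ is a disjoint union of curves $C_i/\gamma\cong E$, each mapping isomorphically onto an axis. It is acyclic.

\emph{The fixed loci in type $2$.} We have $Y^{2\alpha}=C_1\times C_2\times R_3\times R_4$. Since $\Gamma$ surjects onto $\ZZ/m_1\times\ZZ/m_2$, its quotient is a disjoint union of copies of $E\times E$, and it is acyclic.

The fixed locus of $\alpha$ on $Y\dq2\alpha$ lies over $Y^\alpha=C_1\times R_2\times R_3\times R_4$. As $\alpha$ preserves $z_4/z_3$, it is the whole exceptional $\PP^1$-bundle over $Y^\alpha$. This is acyclic, because $Y^\alpha/\Gamma$ is a disjoint union of axes.

A fixed point of $\beta$ on $(Y\dq2\alpha)\dq\alpha$ lies over a fixed point of an element of $\beta+\langle\alpha\rangle$. The elements $\beta$ and $\beta+2\alpha$ fix copies of $C_3$ and $C_4$, which meet the centres only at corners. The elements $\beta\pm\alpha$ fix copies of $C_2$. They act by $z_4/z_3\mapsto-z_4/z_3$ on the exceptional $\PP^1$-bundle over each such copy, and so fix exactly two sections. Over a neighbourhood of a corner we have four charts, on which $\beta$ acts with the following signs:
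\[
\begin{array}{l@{\qquad}l}
(z_1,\ z_2^2,\ z_3^2/z_2,\ z_4/z_3)&(-,+,-,-)\\
(z_1,\ z_2/z_3^2,\ z_3^4,\ z_4/z_3)&(-,-,+,-)\\
(z_1,\ z_2^2,\ z_3/z_4,\ z_4^2/z_2)&(-,+,-,-)\\
(z_1,\ z_2/z_4^2,\ z_3/z_4,\ z_4^4)&(-,-,-,+).
\end{array}
\]
In each chart the fixed locus is the line with coordinate $z_i^{m_i}$. Thus the fixed locus of $\beta$ is a disjoint union of curves $C_i/\alpha\cong E$, each mapping isomorphically onto an axis. It is acyclic.
\end{proof}

We now let $E$ vary, in order to kill the fundamental group of $Z$.

\begin{cor}\label{cor: family}
Let $(p,a)=(2,5)$ or $(3,7)$. There exist a nonempty Zariski open set $U\subset\PP^1$, a smooth projective family $\sZ\to U$ of fourfolds of type $p$ with a section, and a line bundle $L$ on $\sZ$ with an isomorphism $L^{a}\cong\sO$, with the following properties.
\begin{enumerate}
\item For each fibre $Z$, the \'etale cover $\widetilde Z=\{x\in L|_Z: x^a=1\}\to Z$ induces an isomorphism on $H^*(-,\FF_\ell)$ for all primes $\ell\neq p,a$.
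\item There are simply connected smooth projective surfaces $\sC_1,\dots,\sC_4$, fibred over $\PP^1$ with sections, and section preserving $U$-morphisms $\sC_i|_U\to\sZ$, such that on each fibre the groups $\pi_1(C_i)$ generate $\pi_1(Z)$.
\end{enumerate}
\end{cor}

\begin{proof}
The modular curve $X_1(a)$ is rational. So there is an elliptic surface $\sE\to\PP^1$ with zero section $O$ and a section $P$ of order $a$. Having a section and a singular fibre, $\sE$ is simply connected \cite[Chapter II]{FM94}.

Let $o$ be an equation of $O$. Choose a sufficiently ample line bundle $M$ on $\sE$, and a section $h$ of $M$ which is not identically zero on $O$. Put
\[
\varphi_i=h^{m_i}+o\,\psi_i,\qquad\text{with }\psi_i\in H^0(\sE,M^{m_i}(-O))\text{ general}.
\]
The ample curve $B_i=\{\varphi_i=0\}$ is smooth. Indeed, Bertini's theorem applies outside $\{o=h=0\}$, and at these points $d\varphi_i=\psi_i\,do\neq0$.

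Let $\sC_i$ be the smooth surface $z_i^{m_i}=\varphi_i$. It has the section $z_i=h$ over $O$. Since $B_i$ is smooth and irreducible with $B_i^2>0$, and $\sE$ is simply connected, Nori's theorem \cite{No83} shows that $\pi_1(\sE\setminus B_i)$ is abelian. Hence it is generated by a meridian. The fundamental group of the complement of the ramification curve in $\sC_i$ is then generated by a meridian of that curve, so $\sC_i$ is simply connected.

Choose $U$ so small that, over $U$, the surface $\sE$ is smooth, the $B_i$ are \'etale, $h$ has no zero on $O$, and $\sO(aP-aO)$ is trivial. Performing the construction of $Z$ on the fibre product of the $\sC_i|_U$ gives $\sZ$. The sections of the $\sC_i$ avoid the ramification points. So they define a section of $\sZ$, and letting one coordinate vary defines $\sC_i|_U\to\sZ$. Property (2) is Proposition~\ref{prop: fourfold}(2).

Let $L$ be the tensor product of the four pull-backs of $\sO(P-O)$. For $\ell\neq a$ we have $H^*(\widetilde Z,\overline\FF_\ell)=\bigoplus_{r=0}^{a-1}H^*(Z,\LL^r)$, where $\LL$ is an exterior product of four local systems of order $a$. If also $\ell\neq p$, the terms with $r\neq0$ vanish by Proposition~\ref{prop: fourfold}(3). This proves (1).
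\end{proof}

\section{A function with no vanishing cohomology}\label{sec: function}

Take four families $(\sZ_j\to U_j,L_j)$ as in Corollary~\ref{cor: family}, with
\[
(p_1,a_1)=(p_2,a_2)=(2,5),\qquad(p_3,a_3)=(p_4,a_4)=(3,7).
\]
Let $T\to\PP^1$ be the blow-up of the base points of a Lefschetz pencil on a smooth quintic surface. The surface $T$ is simply connected and of general type, has a section, and is smooth over an open set $U_0$. Composing these five fibrations with general automorphisms of $\PP^1$, we may assume that
\begin{equation}\label{eq: disjoint}
\text{the finite sets }\PP^1\setminus U_j,\ 0\leq j\leq4,\text{ are pairwise disjoint.}
\end{equation}

We use the following consequence of equivariant completion \cite{Su74} and equivariant resolution \cite{Ko07}. A smooth quasi-projective $\CC^*$-variety with an equivariant morphism to a projective variety has a smooth projective equivariant completion, with simple normal crossing boundary, to which the morphism extends.

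Let $N_j^0$ be the total space of $L_j$, with fibre coordinate $x_j$. It carries the function $u_j=x_j^{a_j}$, and the resulting morphism
\[
\kappa_j\colon N_j^0\to U_j\times\CC
\]
is projective. Let $\CC^*$ act on $x_j$ with weight $35/a_j$, so that $u_j$ has weight $35$. Complete $N_j^0$ over $\PP^1\times\PP^1$, and let $N_j$ be the inverse image of $\PP^1\times\CC$. Since $\kappa_j$ is proper, the part of $N_j$ over $U_j$ is $N_j^0$. Define
\[
N=T\times_{\PP^1}N_1\times_{\PP^1}N_2\times_{\PP^1}N_3\times_{\PP^1}N_4.
\]
By \eqref{eq: disjoint}, near each point of $\PP^1$ at most one factor fails to be smooth over $\PP^1$. So $N$ is smooth, and it is irreducible of dimension $2+4\cdot5=22$. The morphism $u=(u_1,\dots,u_4)\colon N\to\CC^4$ is projective. Complete it equivariantly to
\[
(u_0:u_1:\dots:u_4)\colon\overline N\to\PP^4,\qquad N=\{u_0\neq0\}.
\]

Fix general constants $c_1,\dots,c_4$ and put $f=\sum_{j=1}^4c_ju_j$. We view $f$ as a section of the pull-back of $\sO(1)$ to $\overline N$ and, setting $u_0=1$, as a function on $N$.

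\begin{lem}\label{lem: bertini}
The section $f$ cuts out a smooth, possibly empty, divisor on each component of $\overline N\setminus N$. The critical locus $\Crit(f)\subset N$ is a nonempty subset of the compact set $u^{-1}(0)$.
\end{lem}

\begin{proof}
The linear system spanned by $u_1,\dots,u_4$ has base locus $u^{-1}(0)\subset N$. Bertini's theorem gives the first assertion, and shows that $\{f=0\}$ is smooth outside $u^{-1}(0)$. Since $f$ is homogeneous of nonzero weight, its critical points lie in $\{f=0\}$. Finally, the points with $x_1=\dots=x_4=0$ over $\bigcap U_j$ are critical.
\end{proof}

\begin{prop}\label{prop: vanishing}
Let $q$ be a holomorphic function on a complex manifold $\Omega$, with finitely many critical points. Consider the function $g=f-q$ on $\Omega\times N$. For every prime $\ell$, the complex $\phi_g\FF_\ell$ has compact support and zero hypercohomology.
\end{prop}

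\begin{proof}
The support lies in the compact set $\Crit(q)\times\Crit(f)$. Let $\rho$ be the projection to $\PP^1$. It suffices to show that $R\rho_*\phi_g\FF_\ell=0$. At least two indices $j\in\{1,\dots,4\}$ satisfy $\ell\neq p_j,a_j$, and by \eqref{eq: disjoint} the corresponding sets $U_j$ cover $\PP^1$. So we fix such a $j$ and work over $U_j$.

We claim that $R\kappa_{j*}\FF_\ell$ has locally constant cohomology. Factor $\kappa_j$ as
\[
N_j^0\longrightarrow\sZ_j\times\CC\xrightarrow{\ \lambda\ }U_j\times\CC.
\]
This gives a morphism $R\lambda_*\FF_\ell\to R\kappa_{j*}\FF_\ell$. On a stalk where $u_j=0$ it is the identity of $H^*(Z,\FF_\ell)$. On a stalk where $u_j\neq0$ it is the pull-back $H^*(Z,\FF_\ell)\to H^*(\widetilde Z,\FF_\ell)$. By Corollary~\ref{cor: family}(1) it is an isomorphism. The claim follows because $\lambda$ is smooth and proper.

Over $U_j$, write $\Omega\times N=W\times_{U_j}N_j^0$, where the manifold $W$ collects $\Omega$ and the other four factors. Let $\kappa\colon W\times_{U_j}N_j^0\to W\times\CC$ be the base change of $\kappa_j$. By proper base change, $R\kappa_*\FF_\ell$ has locally constant cohomology. We have $g=\bar g\circ\kappa$, where $\bar g$ is the sum of $c_ju_j$ and a function on $W$. As $\bar g$ is a submersion,
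\[
R\kappa_*\phi_g\FF_\ell=\phi_{\bar g}R\kappa_*\FF_\ell=0.
\]
Since $\rho$ factors through $\kappa$, we are done.
\end{proof}

\section{Families with trivial differentiable monodromy}\label{sec: family}

Let $V$ be a vector space of dimension $k+1\geq2$, let $e\geq k$ and put $d=35e$. Consider the projective manifold
\[
\sP=\big((V\setminus\{0\})\times\overline N\big)/\CC^*,\qquad t\cdot(v,n)=(tv,t^e\cdot n).
\]
It is a bundle over $\PP(V)\cong\PP^k$ with fibre $\overline N$. For a form $s$ of degree $d$ on $V$ define
\[
X_s=\{[v,n]\in\sP: f(n)=s(v)\,u_0(n)\},\qquad\pi\colon X_s\to\PP(V).
\]
The equation makes sense because $f/u_0$ has weight $35e=d$. The group $\GL(V)$ acts on $\sP$ by $g[v,n]=[gv,n]$, and $g$ maps $X_s$ onto $X_{s\circ g^{-1}}$.

Let $S$ be the space of forms $s$ defining a smooth hypersurface $D_s\subset\PP(V)$, and put $F=\{f=u_0\}\subset\overline N$.

\begin{theo}\label{thm: family}
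Let $s\in S$.
\begin{enumerate}
\item $X_s$ is a connected projective manifold of dimension $k+21$. The set of critical values of $\pi$ is $D_s$, and the other fibres are isomorphic to the connected manifold $F$.
\item $X_s$ is simply connected.
\item $X_s$ and $F$ are of general type.
\item The family $\sX_S=\{(s,x):x\in X_s\}\to S$ has trivial differentiable monodromy. So has the family over $\sX_S$ whose fibre over $(s,x)$ is $\Bl_xX_s$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) On a component of $\overline N\setminus N$ the equation of a fibre of $\pi$ restricts to $f=0$. By Lemma~\ref{lem: bertini}, every fibre of $\pi$ is therefore smooth along $u_0=0$, for any form $s$. Where $u_0\neq0$ the equation is $f(n)=s(v)$. As $f$ vanishes on $\Crit(f)$, the singular points of the fibres form the set
\[
\{[v,n]: s(v)=0,\ n\in\Crit(f)\}.
\]
Such a point is singular on $X_s$ only if $[v]$ is singular on $D_s$. If $s(v)\neq0$, we rescale $v$ so that $s(v)=1$, and the fibre becomes $F$.

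Put $U=\bigcap_{j=0}^4U_j$ and $\Sigma=T\times_U\sZ_1\times_U\cdots\times_U\sZ_4$, all factors being restricted to $U$. The divisor $F$ contains no component of $\overline N\setminus N$. It contains no component of a fibre of $N\to\PP^1$ either, because these are $\CC^*$-invariant. The part of $F\cap N$ over $U$ is a bundle over $\Sigma$, whose fibre is the Milnor fibre
\[
\Phi=\Big\{\sum c_jx_j^{a_j}=1\Big\}\subset\CC^4.
\]
This is $2$-connected \cite{Mi68}. Hence $F$ is irreducible. All fibres of $\pi$ are divisors in $\overline N$, so every component of $X_s$ dominates $\PP(V)$, and $X_s$ is irreducible as well.

(2) Choose general coordinates $v=(v_0,\dots,v_k)$, and consider the smooth hypersurface
\[
H=\Big\{(x,y)\in\CC^4\times\CC^k:\sum c_jx_j^{a_j}=s(1,y)\Big\}.
\]
Let $X^0\subset X_s$ be the Zariski open set of points over $U$ with $u_0\neq0$ and $v_0\neq0$. Then
\begin{equation}\label{eq: bundle}
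X^0=(\widetilde\Sigma\times H)/\mu,\qquad\mu=\textstyle\prod_j\mu_{a_j},
\end{equation}
where $\widetilde\Sigma\to\Sigma$ is the \'etale $\mu$-cover defined by the $L_j$.

The manifold $H$ is simply connected. Indeed, over the complement of $D_s$ in $\CC^k$ it is a bundle with fibre $\Phi$, so this part has the same fundamental group as $\CC^k\setminus D_s$. That group is normally generated by meridians of $D_s$. These bound discs in $H$, since $H\to\CC^k$ has local sections through all points with $x\neq0$.

Hence $\pi_1(X^0)\cong\pi_1(\Sigma)$. Setting $x=0$ and fixing $y\in D_s$ gives a section $\Sigma\to X^0$, which induces this isomorphism. The bundle $\Sigma\to U$ has a section too. By Corollary~\ref{cor: family}(2), $\pi_1(\Sigma)$ is generated by the images of the fundamental groups of $T|_U$ and of the sixteen surfaces $\sC_i|_U$. By Principle~\ref{prin: pi1} all these die in $X_s$. Since $\pi_1(X^0)\to\pi_1(X_s)$ is onto, $X_s$ is simply connected.

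(3) We first show that $H$ is of general type. The Newton polytope of its equation is the simplex
\[
\Big\{(b,b')\in\mathbb R_{\geq0}^4\times\mathbb R^k_{\geq0}:\ \sum b_j/a_j+\sum b'_i/d\leq1\Big\}.
\]
The equation is nondegenerate. For a face involving some $x_j$, the derivative with respect to $x_j$ has no zero on the torus. For the other faces, $D_s$ is transverse to the coordinate strata because the coordinates are general. By Khovanskii's theorem \cite{Kh78}, the residues attached to interior lattice points are holomorphic forms of top degree on a smooth projective model of $H$, and their ratios are the corresponding monomials. Since
\[
\sum_j\frac1{a_j}+\frac kd+\frac15\leq\frac{24}{35}+\frac1{35}+\frac7{35}<1,
\]
the point $(1,\dots,1)$ is interior, and so is its sum with any standard basis vector. Thus all coordinates are ratios of holomorphic forms, and the canonical map is birational.

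Let $\overline H$ be a $\mu$-equivariant smooth projective model of $H$. By \eqref{eq: bundle}, the general fibre of $X_s\dashrightarrow T$ is birational to
\[
(\widetilde Z_1\times\widetilde Z_2\times\widetilde Z_3\times\widetilde Z_4\times\overline H)/\mu.
\]
This is a free quotient of a product of manifolds of general type, by Proposition~\ref{prop: fourfold}(1). The Kodaira dimension is additive for fibrations over a base of general type \cite{Vi83}, so $X_s$ is of general type. Then so is $F$, the general fibre of $\pi$.

(4) The space $S$ is the complement of the discriminant in a vector space. So $\pi_1(S)$ is normally generated by the boundaries of small discs $s_\tau=s_0+\tau s_1$ transverse to the discriminant at a general point. For such a disc, $D_{s_0}$ has a single singular point $y_0$, and $s_1$ does not vanish at $y_0$.

Let $\sX\to\Delta$ be the family of the $X_{s_\tau}$. By the proof of (1) it is a smooth morphism outside the copy of $\Crit(f)$ over $\tau=0$, $y=y_0$. On a small neighbourhood $\Omega$ of $y_0$ choose a holomorphic lift $v(y)\in V$ with $s_1(v(y))=1$, and put $q(y)=s_0(v(y))$. This lift trivializes $\sP$ over $\Omega$. The part of $\sX$ with $y\in\Omega$ and $u_0\neq0$ becomes the graph
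\[
\tau=f(n)-q(y),\qquad(y,n)\in\Omega\times N.
\]
Hence $\sX$ is smooth, and its vanishing cycles have zero hypercohomology with coefficients in every $\FF_\ell$, by Proposition~\ref{prop: vanishing}. Principle~\ref{prin: cerf} applies, and the first assertion follows.

By (2), $\pi_1(\sX_S)\cong\pi_1(S)$. So $\pi_1(\sX_S)$ is normally generated by the boundaries of holomorphic sections of the families $\sX\to\Delta$ through smooth points of the central fibres, the discs being shrunk if necessary. Blowing up such a section leaves the total space smooth and the general fibre simply connected, and does not change the vanishing cycles. So Principle~\ref{prin: cerf} applies again.
\end{proof}

\section{Arbitrary $\Aut_*(X)$}\label{sec: aut}

Let $\Lin(D_s)$ be the group of projective transformations preserving $D_s$.

\begin{prop}\label{prop: aut}
For $s\in S$, every element of $\Aut_\QQ(X_s)$ covers an element of $\Lin(D_s)$. The kernel of the resulting homomorphism acts faithfully on each smooth fibre of $\pi$, and $\Aut_*(X_s)$ maps onto $\Lin(D_s)$.
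\end{prop}

\begin{proof}
As $X_s$ is simply connected, a line bundle on it is determined by its rational Chern class. So $\sigma\in\Aut_\QQ(X_s)$ preserves $\pi^*\sO(1)$. Since $\pi_*\sO=\sO$, the complete linear system of this bundle defines $\pi$. Hence $\sigma$ covers a projective transformation, which preserves the set $D_s$ of critical values.

Suppose that $\sigma$ covers the identity and fixes a smooth fibre pointwise. At a point of this fibre its differential is unipotent. But $\sigma$ has finite order, so the differential is the identity, and so is $\sigma$.

Finally, an element of $\Lin(D_s)$ has a lift to $\GL(V)$ fixing $s$. This lift lies in $\Aut_*(X_s)$, by Theorem~\ref{thm: family}(4) and Principle~\ref{prin: orbit}.
\end{proof}

\begin{lem}\label{lem: invariant}
Let $G\subset\GL(V)$ be finite and put $r=(k+1)^2+1$. Assume that $d$ is a multiple of $|G|$ and $d\geq2r|G|$. Then the $G$-invariant forms of degree $d$ have no common zero in $\PP(V)$. A general one lies in $S$, and $\Lin(D_s)$ is then the image of $G$.
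\end{lem}

\begin{proof}
Let $I$ be the space of invariant forms of degree $d$. Let $w_1,\dots,w_{2r}\in V$ represent points in distinct $G$-orbits of $\PP(V)$. Choose $d/|G|$ linear forms $l$, none having a zero on $Gw_1$, such that each of $w_2,\dots,w_{2r}$ is a zero of one of them. The product of their norms $\prod_{g\in G}l\circ g$ is an element of $I$ which vanishes at $w_2,\dots,w_{2r}$ but not at $w_1$. By symmetry, the evaluations at $w_1,\dots,w_{2r}$ are linearly independent on $I$. In particular $I$ has no base points, and its general member is smooth by Bertini's theorem.

Let $g\in\GL(V)$ not be a scalar multiple of an element of $G$. For general $w_1,\dots,w_r$, the $2r$ vectors $w_i,gw_i$ represent points in distinct $G$-orbits. So $s\circ g=s$ imposes at least $r$ independent conditions on $s\in I$. As $r>\dim\GL(V)$, a general $s\in I$ is fixed by no such $g$.
\end{proof}

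\begin{proof}[Proof of the Main Theorem]
Let $G$ act on $V=\CC\oplus\CC^k$, fixing $v=(1,0)$. Then $G$ acts faithfully on $\PP(V)$. Let $e$ be a large multiple of $|G|$. By Lemma~\ref{lem: invariant} there is an invariant form $s\in S$ with $s(v)\neq0$ and $\Lin(D_s)=G$.

The group $G$ acts faithfully on $X_s$. It fixes the fibre $\pi^{-1}([v])\cong F$ pointwise, since $g[v,n]=[v,n]$. As $F$ is of general type, we can choose a point $x$ of this fibre which is fixed by no nontrivial automorphism of $F$. Put
\[
X=\Bl_xX_s.
\]
By Theorem~\ref{thm: family}, $X$ is simply connected, of general type and of dimension $k+21$. The family of blow-ups over $\sX_S$ is $\GL(V)$-equivariant and has trivial differentiable monodromy, and $G$ fixes $(s,x)$. So Principle~\ref{prin: orbit} gives $G\subset\Aut_*(X)$.

Conversely, let $\sigma\in\Aut_\QQ(X)$. It preserves the linear equivalence class of the exceptional divisor, hence the divisor itself. So it descends to an element $\sigma_0\in\Aut_\QQ(X_s)$ fixing $x$. By Proposition~\ref{prop: aut}, $\sigma_0$ covers some $g\in\Lin(D_s)=G$. The automorphism $g^{-1}\sigma_0$ covers the identity and fixes $x$. By the choice of $x$ it is trivial on the fibre through $x$, and by Proposition~\ref{prop: aut} it is the identity. Therefore $\Aut_\QQ(X)\subset G$.
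\end{proof}

\section{Kuranishi and Teichm\"uller spaces}\label{sec: teich}

A manifold $X$ of general type has no holomorphic vector fields. So its Kuranishi family is universal, and $\Aut(X)$ acts on this family and on its base $\Def(X)$.

\begin{cor}\label{cor: kuranishi}
Let $X$ be the manifold constructed for $G$ in the proof of the Main Theorem. The map $\Def(X)\to\sT(X)$ is $G$-invariant, and every neighbourhood of the origin contains a free $G$-orbit. In particular this map is not locally injective if $G\neq1$.
\end{cor}

\begin{proof}
Under a differentiable trivialization of the Kuranishi family, the isomorphism $g\colon X_t\to X_{gt}$ is close to $g\colon X\to X$. So it is isotopic to the identity, which proves the invariance. For $g\neq1$ and $t$ small it is also different from the identity. Hence the stabilizer of $t$ in $G$ injects into $\Aut_\QQ(X_t)$.

There are points $t$ arbitrarily close to $0$ with $X_t\cong\Bl_{x'}X_s$, where $x'$ is fixed by no nontrivial element of the finite group $\Aut(X_s)$. As in the previous proof, $\Aut_\QQ(X_t)$ descends to the stabilizer of $x'$, so it is trivial.
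\end{proof}

\begin{theo}\label{thm: teich}
Let $e\geq k\geq1$, and let $S$ be the space of nonsingular forms of degree $35e$ on $V=\CC^{k+1}$. For $s_0\in S$, the family $\sX_S\to S$ induces a continuous injection
\[
S/\GL(V)\longrightarrow\sT(X_{s_0}).
\]
\end{theo}

\begin{proof}
By Theorem~\ref{thm: family}(4), parallel transport gives a diffeomorphism $X_{s_0}\to X_s$ which is well defined up to isotopy. Pulling back the complex structure defines a map $S\to\sT(X_{s_0})$. It is continuous because the family is differentiably locally trivial, and it is constant on $\GL(V)$-orbits by Principle~\ref{prin: orbit}.

Suppose that $s$ and $s'$ have the same image. Then there is an isomorphism $X_s\to X_{s'}$ isotopic to parallel transport. It preserves the class of $\pi^*\sO(1)$, which is defined on the whole family. As in Proposition~\ref{prop: aut}, it covers a projective transformation carrying $D_s$ onto $D_{s'}$. A suitable lift of this transformation to $\GL(V)$ carries $s$ to $s'$.
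\end{proof}

\end{document}
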